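\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[english]{babel}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem*{defn*}{Definition}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{fact}[defn]{Fact}
\theoremstyle{remark}
\newtheorem{rmq}[defn]{Remark}

\newcommand{\dcl}{\mathrm{dcl}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\KK}{\mathbb{K}}

\title{Division rings with few types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A structure is \emph{weakly small} if it has countably many $1$-types over each of its finite subsets. We prove that every weakly small division ring is commutative, and that an infinite weakly small field of positive characteristic is algebraically closed. In characteristic zero, we reach the latter conclusion for fields having finitely many extensions of each degree; the general case, which contains Podewski's conjecture, is left open. In every characteristic, the identity is the only definable automorphism of a small field whose fixed field is infinite.
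\end{abstract}

\maketitle

In \cite{Mil2}, Milliet undertook the classification of the fields and division rings that satisfy the following condition, due to Belegradek.

\begin{defn*}
A structure $M$ is \emph{weakly small} if the space $S_1(A)$ of complete $1$-types over $A$ is countable for every finite subset $A$ of $M$. It is \emph{small} if its theory has countably many complete $n$-types for every $n$.
\end{defn*}

Small structures are weakly small, and so are minimal and $d$-minimal structures in a countable language. One expects an infinite weakly small division ring to be an algebraically closed field. Our main result confirms this in positive characteristic, and confirms commutativity without any restriction.

\begin{thm*}
Every weakly small division ring is commutative. If it is infinite and has positive characteristic, it is algebraically closed.
\end{thm*}

Let us review what was known, starting with fields. An infinite field is algebraically closed if it is omega-stable \cite[Macintyre]{Mac} or small \cite[Wagner]{W1}. In positive characteristic, the same holds if it is minimal \cite[Wagner]{W2} or $d$-minimal \cite[Poizat]{Poi}. Wagner asked about weakly small fields \cite[Problem 12.5]{W1}. The obstacle is that a finite extension of such a field is defined on tuples, and weak smallness does not count the types of tuples. Milliet proved that these extensions are Artin-Schreier closed, and settled characteristic $2$ by means of the Feit-Thompson Theorem \cite{Mil2}. In Section~\ref{fields}, we settle every positive characteristic. In characteristic zero, Conant, Freitag, Terry and Ye have recently shown that an infinite minimal field is algebraically closed provided it is \emph{bounded}, that is, has finitely many extensions of each degree \cite{CFTY}. We extend this to weakly small fields. We do not solve Wagner's problem for unbounded fields of characteristic zero. A positive answer there would prove Podewski's conjecture \cite{Pod} that every infinite minimal field is algebraically closed.

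Section~\ref{division} deals with division rings. Superstable ones \cite[Cherlin, Shelah]{CS} and supersimple ones \cite[Pillay, Scanlon, Wagner]{PSW} are commutative. Milliet proved commutativity for small division rings of positive characteristic \cite{Mil}, and for weakly small ones of characteristic $2$. For weakly small division rings of odd characteristic, he obtained local finite dimensionality over the centre \cite{Mil2}. Characteristic zero was left open even for small division rings. Our theorem answers Questions 1 and 4 of \cite{Mil}.

In Section~\ref{difference}, we show that a definable automorphism of a small field is the identity as soon as it has infinitely many fixed points. This was known for superstable fields \cite[Hrushovski]{Hru} and for small fields of positive characteristic \cite{Mil2}.

\section{Tools}

Rings may carry extra structure, and \emph{definable} means definable with parameters. We write $\dcl(A)$ for the set of elements definable over $A$. In a division ring, it is a sub-division ring.

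Let $M$ be weakly small. If the universe of a structure $N$ is a subset of $M$, and if this universe and the basic relations of $N$ are definable in $M$ over one finite set, then $N$ is weakly small too. This applies to the reducts of $M$ and to its definable subfields.

For a finite $A\subset M$, the space $S_1(A)$ is countable and compact. So each of its points has an ordinal Cantor-Bendixson rank, and the points of maximal rank form a finite non-empty set. The lemmas of this section are variants of arguments of Milliet \cite{Mil,Mil1,Mil2}. We include their short proofs.

\begin{lem}\label{rank}
Let $M$ be weakly small, $A$ a finite subset of $M$, and $f:M\to M$ an $A$-definable map whose fibres have bounded finite size. Then $f$ sends the types of maximal rank in $S_1(A)$ to types of maximal rank.
\end{lem}

\begin{proof}
The map $f$ induces a continuous self-map of $S=S_1(A)$ with finite fibres. We check by induction that it sends the $\alpha$th derivative $S^{(\alpha)}$ into itself. Limit steps are clear. If $\mathfrak p\in S^{(\alpha+1)}$ and $U$ is a neighbourhood of $f(\mathfrak p)$, then $f^{-1}(U)$ contains infinitely many points of $S^{(\alpha)}$. Hence so does $U$, and $f(\mathfrak p)\in S^{(\alpha+1)}$.
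\end{proof}

\begin{lem}[Chain condition]\label{chain}
Let $R$ be a weakly small ring and $A$ a finite subset of $R$. There is no chain $H_0\geq H_1\geq\cdots$ of $A$-definable additive subgroups such that every $H_n\setminus H_{n+1}$ contains an element $y_n$ of $\dcl(A)$.
\end{lem}

\begin{proof}
The $A$-definable cosets $\varepsilon_0y_0+\dots+\varepsilon_{n-1}y_{n-1}+H_n$, with $\varepsilon_i\in\{0,1\}$, would form a binary tree whose branches give $2^{\aleph_0}$ types over $A$.
\end{proof}

\begin{lem}\label{thin}
Let $D$ be a weakly small division ring, $H$ a definable additive subgroup, and $\Gamma$ a sub-division ring of $\dcl(A)$ for some finite $A$. If $\Gamma\not\subset H$, there are $\lambda_1,\dots,\lambda_n$ in $\Gamma$ such that $0$ is the only $y\in\Gamma$ with $\lambda_1y,\dots,\lambda_ny\in H$.
\end{lem}

\begin{proof}
Enlarge $A$ so that $H$ is $A$-definable, and pick $g\in\Gamma\setminus H$. Given $\lambda_1,\dots,\lambda_n$, let $H_n$ be the group of those $y\in D$ such that $\lambda_iy\in H$ for all $i\leq n$. If $H_n\cap\Gamma$ has a non-zero element $y_n$, put $\lambda_{n+1}=gy_n^{-1}$, so that $y_n\notin H_{n+1}$. This process stops by Lemma~\ref{chain}.
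\end{proof}

\begin{lem}\label{findim}
Let $D$ be a weakly small division ring, $C$ a sub-division ring, and $\delta:D\to D$ a right $C$-linear map with kernel $C$, definable over a finite set $A$. If $1\notin\delta(D)$, then $\Gamma=\dcl(A)$ has finite right dimension over $C\cap\Gamma$.
\end{lem}

\begin{proof}
The image $H=\delta(D)$ is a right $C$-space that omits $1$. So $H\cap C=0$, and $\delta^n$ has kernel $C$ for every $n\geq1$. Suppose that some $g$ lies outside $C+H$, and put $H_n=C+\delta^n(D)$. If $\delta^n(g)=c+\delta^{n+1}(z)$ with $n\geq1$ and $c\in C$, then $c\in H\cap C=0$, whence $g-\delta(z)\in C$, which is impossible. So $\delta^n(g)\in H_n\setminus H_{n+1}$ for all $n\geq0$, against Lemma~\ref{chain} applied over $A\cup\{g\}$.

Thus $D=C\oplus H$. The projection $\pi$ onto $C$ is right $C$-linear and $A$-definable, so it maps $\Gamma$ into $C\cap\Gamma$. With the $\lambda_i$ of Lemma~\ref{thin}, the map $y\mapsto(\pi(\lambda_1y),\dots,\pi(\lambda_ny))$ is a linear embedding of $\Gamma$ into $(C\cap\Gamma)^n$.
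\end{proof}

\section{Weakly small fields}\label{fields}

We rely on the following result. See \cite[Proposition 9]{W1} and \cite[Lemma 1.3, Theorem 2.2 and Corollary 2.5]{Mil2}.

\begin{fact}[Wagner, Milliet]\label{roots}
Let $K$ be an infinite weakly small field.
\begin{itemize}
\item[(i)] The group $K^\times$ is divisible, and contains all the roots of unity of the algebraic closure of $K$. In particular, $K$ is perfect.
\item[(ii)] Every non-zero additive polynomial with coefficients in $K$ maps $K$ onto $K$.
\end{itemize}
\end{fact}

The first assertion of the next lemma is \cite[Corollary 2.18]{Mil2}, of which we give a direct proof. The second one is Macintyre's reduction \cite{Mac}.

\begin{lem}\label{reduction}
Let $K$ be an infinite weakly small field. No finite extension of $K$ has a proper Artin-Schreier extension. If $K$ is not algebraically closed, there are a finite extension $L$ of $K$, a prime $\ell$ different from the characteristic, and an element of $L$ that is not an $\ell$th power in $L$.
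\end{lem}

\begin{proof}
Suppose that $K$ has characteristic $p>0$, and identify a finite extension of $K$ with $K^d$ by means of a basis. The map $x\mapsto x^p-x$ is then given by a square matrix of additive polynomials over $K$. If $f$ and $g\neq0$ are additive polynomials, one can write $f=q\circ g+r$ with $q,r$ additive and $\deg r<\deg g$. So invertible row operations make the matrix upper triangular. They amount to composing on the left with an additive bijection of $K^d$, so the kernel remains finite.

Assume that some diagonal entry is zero, the first one having index $j$. Put $x_k=0$ for $k>j$ and choose $x_j$ freely. By Fact~\ref{roots}(ii), we can solve successively for $x_{j-1},\dots,x_1$, and the kernel is infinite, a contradiction. So all diagonal entries are non-zero. By Fact~\ref{roots}(ii) again, the map is onto.

In any characteristic, if $K$ is not algebraically closed, it has a proper finite Galois extension. Let $L$ be the fixed field of a subgroup of prime order $\ell$ of the Galois group. By the above, $\ell$ is not the characteristic. As $K$ contains the $\ell$th roots of unity, Kummer theory provides the required element.
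\end{proof}

\subsection{Positive characteristic}

The Frobenius map is also central to Wagner's proof for minimal fields \cite{W2}, and its action on power classes is used in \cite{CFTY} to show that infinite stable fields of positive characteristic are separably closed. Here it produces uncountably many types of tuples over a fixed tuple $a$. All these tuples are conjugate to $a$, and this lets us descend to $1$-types, one coordinate at a time.

\begin{thm}\label{positive}
An infinite weakly small field of positive characteristic is algebraically closed.
\end{thm}

\begin{proof}
Let $K$ be a counterexample of characteristic $p$. We pass to the pure field, so that the Frobenius map is an automorphism. By Lemma~\ref{reduction}, there are a prime $\ell\neq p$ and an element $b$ algebraic over $K$ that is not an $\ell$th power in $K(b)$. Let $d$ be its degree. For a $d$-tuple $c$, write
$$P_c=X^d+c_1X^{d-1}+\dots+c_d,$$
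and let $a\in K^d$ be such that $P_a$ is the minimal polynomial of $b$.

Let $\KK$ be an $\aleph_0$-saturated and strongly $\aleph_0$-homogeneous elementary extension of $K$, and let $\Omega$ be the set of realisations of $\tp(a/\emptyset)$ in $\KK^d$. For $c\in\Omega$, the ring $L_c=\KK[X]/(P_c)$ is a field, in which the class $b_c$ of $X$ is not an $\ell$th power. Moreover, $b_c$ has order exactly $\ell^n$ modulo the $\ell^n$th powers of $L_c^\times$. Indeed, if $b_c^{\ell^{n-1}}=z^{\ell^n}$, then $b_c/z^\ell$ is a root of unity, hence an $\ell$th power by Fact~\ref{roots}(i), and so is $b_c$.

Let $u$ be an $\ell$-adic unit, and let $u_n$ be a positive integer congruent to $u$ modulo $\ell^n$. For $c,c'\in\Omega$, we write $c\xrightarrow{u}c'$ if for every $n$,
\begin{equation}\label{arrow}
P_{c'}\text{ has a root in the coset }b_c^{u_n}(L_c^\times)^{\ell^n}.
\end{equation}
For each $n$, condition \eqref{arrow} is a formula in $c,c'$ without parameters. So our relation is invariant under the automorphisms of $\KK$. The cosets decrease with $n$ and $P_{c'}$ has finitely many roots, so when $c\xrightarrow{u}c'$, a single root $\beta$ serves for every $n$. There is then a $\KK$-isomorphism from $L_{c'}$ to $L_c$ sending $b_{c'}$ to $\beta$. Modulo $\ell^n$th powers, $\beta$ is $b_c^u$, so $b_c^v$ is $\beta^{v/u}$. It follows that
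\begin{equation}\label{compose}
\text{if }c\xrightarrow{u}c'\text{ and }c\xrightarrow{v}c'',\text{ then }c'\xrightarrow{v/u}c''.
\end{equation}
For $0\leq i\leq d$, put
$$G_i=\{u\in\Z_\ell^\times:\ a\xrightarrow{u}c\text{ for some }c\in\Omega\text{ with }c_j=a_j\text{ for all }j\leq i\}.$$

\textit{(1) The set $G_0$ is uncountable.}

The closed subgroup of $\Z_\ell^\times$ generated by $p$ is an infinite compact group, hence uncountable. Let $u$ belong to it. For every $n$, there is an $m\geq0$ with $p^m\equiv u$ modulo $\ell^n$. The tuple $c=(a_1^{p^m},\dots,a_d^{p^m})$ is in $\Omega$, and $b_a^{p^m}$ is a root of $P_c$. So the pair $(a,c)$ satisfies the first $n$ conditions \eqref{arrow}. By saturation, $u\in G_0$.

\textit{(2) The set $G_d$ is finite.}

If $u\in G_d$, then $a\xrightarrow{u}a$, and this is witnessed by one of the roots of $P_a$ in $L_a$. That root determines $u$, because $b_a$ has order $\ell^n$ modulo $\ell^n$th powers for every $n$.

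\textit{(3) For $i<d$, countably many translates of $G_{i+1}$ cover $G_i$.}

For each $u\in G_i$, choose a tuple $c(u)$ witnessing it. As $a$ lies in $K$, there are only countably many possibilities for $\tp(c(u)_{i+1}/a)$. It is thus enough to show that $v/u\in G_{i+1}$ whenever $u$ and $v$ give the same type.

Let $\tau$ be an automorphism of $\KK$ that fixes $a$ and sends $c(u)_{i+1}$ to $c(v)_{i+1}$. Put $c=\tau(c(u))$. The tuples $c$ and $c(v)$ share their first $i+1$ coordinates. We have $a\xrightarrow{u}c$ and $a\xrightarrow{v}c(v)$, so $c\xrightarrow{v/u}c(v)$ by \eqref{compose}. Since $c\in\Omega$, some automorphism $\rho$ sends $c$ to $a$. Then $a\xrightarrow{v/u}\rho(c(v))$, and $\rho(c(v))$ shares its first $i+1$ coordinates with $a$. So $v/u\in G_{i+1}$.

By (2) and (3), the set $G_0$ is countable, which contradicts (1).
\end{proof}

\subsection{Characteristic zero}

For minimal fields, Corollary~\ref{bounded} below is due to Conant, Freitag, Terry and Ye \cite{CFTY}, who argue with power classes and norms. We also work with power classes, and exploit the invariance of the types of maximal rank in the manner of Poizat \cite{Poi}.

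\begin{thm}\label{index}
Let $L$ be a finite extension of an infinite weakly small field $K$, and $\ell$ a prime. If the group $H=(L^\times)^\ell$ has finite index in $L^\times$, then $H=L^\times$.
\end{thm}

\begin{proof}
By Theorem~\ref{positive}, we may assume that the characteristic is zero. Let $m$ be the index of $H$, and $\chi:L^\times\to L^\times/H$ the quotient map. Note that $K^\times\subset H$. Fix a $K$-basis $e_1=1,e_2,\dots,e_d$ of $L$. We let $\SL_2$ act by homographies.

\textit{(1) Let $\beta\in L\setminus K$ and $g=\left(\begin{smallmatrix}r&s\\t&u\end{smallmatrix}\right)\in\SL_2(K)$. If $\beta$ and $g\beta$ are in $H$, so is $t\beta+u$.}

Choose a finite $A\subset K$ that contains the structure constants of $L$, the entries of $g$, a primitive $2\ell$th root of unity $\xi$, the coordinates of $\ell$th roots of $\beta$ and $g\beta$, and the coordinates of representatives of the cosets of $H$. Put $\Gamma=\Q(A)$, and let $L_0$ be the subfield $\Gamma e_1+\dots+\Gamma e_d$ of $L$.

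Let $\mathcal P$ be the finite set of types of maximal rank in $S_1(A)$. As $S_1(A)$ is infinite, these types are not isolated, hence not algebraic. By Lemma~\ref{rank}, the group $\SL_2(\Gamma)$ acts on $\mathcal P$. The action is trivial, since this group is generated by its two unipotent triangular subgroups, which are divisible.

For $\mathfrak p\in\mathcal P$ and $\lambda\in L_0$, let $c_{\mathfrak p}(\lambda)$ be the coset of $H$ that contains $x-\lambda$ according to the type $\mathfrak p(x)$. Let $h\in\SL_2(\Gamma)$ have bottom row $(t',u')$, with $t'\lambda+u'\neq0$. We have
$$hx-h\lambda=\frac{x-\lambda}{(t'x+u')(t'\lambda+u')}.$$
If $x$ realises $\mathfrak p$, so does $hx$, and $t'x+u'$ is an $\ell$th power by Fact~\ref{roots}(i). Hence
\begin{equation}\label{cocycle}
c_{\mathfrak p}(h\lambda)=c_{\mathfrak p}(\lambda)\,\chi(t'\lambda+u')^{-1}.
\end{equation}
Taking for $h$ the diagonal matrix with entries $\xi^j,\xi^{-j}$, we see that $c_{\mathfrak p}(\zeta\lambda)=c_{\mathfrak p}(\lambda)$ for every $\ell$th root of unity $\zeta$. Fix $\mathfrak p\in\mathcal P$, and let $\mathfrak q$ be its image under $x\mapsto x^\ell$. It lies in $\mathcal P$ by Lemma~\ref{rank}. From $x^\ell-\lambda^\ell=\prod_\zeta(x-\zeta\lambda)$, we get
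$$c_{\mathfrak q}(\lambda^\ell)=c_{\mathfrak p}(\lambda)^\ell=1.$$
So $c_{\mathfrak q}(\beta)=c_{\mathfrak q}(g\beta)=1$, and \eqref{cocycle} applied to $\mathfrak q$ and $g$ proves the claim.

\textit{(2) On each affine $K$-line of $L$, the map $\chi$ is constant outside a set of at most $m$ points.}

This is clear for a line through $0$. On any other line, let $e\neq f$ and $e'\neq f'$ be points with $\chi(e)=\chi(f)$ and $\chi(e')=\chi(f')$. Both pairs are bases of the same $K$-plane. After multiplying $e'$ by an element of $K^\times$, we have $e'=re+sf$ and $f'=te+uf$ with $ru-st=1$. Applying (1) to $\beta=e/f$ gives $f'/f\in H$. So at most one coset of $H$ meets the line in more than one point.

\textit{(3) The map $\chi$ is trivial.}

Give $\chi$ an arbitrary value at $0$. Let $S$ be a subset of $K^\times$ of finite size $N>8dm$, and put $X=\sum X_ie_i$, where the $X_i$ are independent and uniformly distributed in $S$. For every fixed $y\in L$, we claim that
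\begin{equation}\label{shift}
\Pr[\chi(X+y)\neq\chi(X)]\leq 2dm/N.
\end{equation}
Go from $X$ to $X+y$ by changing one coordinate at a time. Once the $X_j$ with $j\neq i$ are fixed, the two ends of the $i$th step lie on a fixed line, and each of them is uniformly distributed among $N$ points of that line. By (2), this step changes $\chi$ with probability at most $2m/N$, and \eqref{shift} follows.

Let $w\in L^\times$, and let $X'$ be an independent copy of $X$. The same bound holds for $wX'$ in place of $X$, by using the basis $we_1,\dots,we_d$. Comparing both $X$ and $wX'$ with $X+wX'$, we obtain
$$\Pr[\chi(wX')\neq\chi(X)]\leq4dm/N<1/2.$$
This also holds with $1$ in place of $w$. So there is an outcome for which $\chi(wX')=\chi(X)=\chi(X')$. As $X'\neq0$, we conclude that $w\in H$.
\end{proof}

\begin{cor}\label{bounded}
An infinite bounded weakly small field is algebraically closed.
\end{cor}

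\begin{proof}
Otherwise, take $L$ and $\ell$ as in Lemma~\ref{reduction}. The field $L$ has finitely many extensions of degree $\ell$, so $L^\times/(L^\times)^\ell$ is finite by Kummer theory. It is trivial by Theorem~\ref{index}, a contradiction.
\end{proof}

\section{Weakly small division rings}\label{division}

Throughout this section, $D$ is a weakly small division ring. We write $C(X)$ for the centraliser of $X$ in $D$, and $Z(E)$ for the centre of a ring $E$. As in \cite{Mil,Mil2}, we study the maps $x\mapsto ax-xa$. The new point is that they omit the value $1$ in characteristic zero as well. The first lemma is a special case of \cite[Corollary 3.3]{Mil2}.

\begin{lem}\label{centraliser}
Let $n$ be the characteristic of $D$ if it is positive, and $n=2$ otherwise. Then $C(x^n)=C(x)$ for every $x\in D$.
\end{lem}

\begin{proof}
The definable field $F=Z(C(x^n))$ contains $x^n$ and commutes with $x$. It has an element $z$ with $z^n=x^n$, by Fact~\ref{roots}(i) if $F$ is infinite, and because finite fields are perfect otherwise. So $x=\pm z$ lies in $F$, and commutes with all of $C(x^n)$.
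\end{proof}

\begin{prop}\label{log}
Let $K$ be a weakly small field of characteristic zero, $\partial$ a definable derivation of $K$, and $t$ an element with $\partial t=1$. Every element of $\Q(t)$ has the form $\partial x/x$ for some $x\in K^\times$.
\end{prop}

\begin{proof}
The set $H=\{\partial x/x:x\in K^\times\}$ is a definable additive subgroup. It is a homomorphic image of the divisible group $K^\times$, hence a $\Q$-vector space. It contains $1/(t-j)$ for every integer $j$. Note that $t$ is transcendental over $\Q$. By partial fractions, $H$ contains
$$\frac{g(t)}{(t-1)(t-2)\cdots(t-m)}$$
for every $m$ and every $g\in\Q[X]$ of degree less than $m$.

Let $\lambda_1,\dots,\lambda_n$ be any elements of $\Q(t)$, and $e\in\Q[t]$ a common denominator. For large $m$, the non-zero element $y=e/\prod_{j=1}^m(t-j)$ satisfies $\lambda_iy\in H$ for every $i$. By Lemma~\ref{thin}, the field $\Q(t)$ is included in $H$.
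\end{proof}

\begin{prop}\label{weyl}
There are no $a,b$ in $D$ such that $ab-ba=1$.
\end{prop}

\begin{proof}
Suppose that there are. In characteristic $p>0$, we get $a^pb-ba^p=pa^{p-1}=0$. So $b$ commutes with $a$ by Lemma~\ref{centraliser}, a contradiction.

In characteristic zero, we claim that if $vu-uv=1$, then $v$ is conjugate to $v+u$. Let $\partial$ be the derivation $x\mapsto vx-xv$ of $D$, so that $\partial u=1$. Applying $\partial$ to an equality $uz=zu$ shows that $\partial$ preserves $C(u)$. A derivation of a ring preserves its centre, so $\partial$ restricts to a derivation of the definable field $K=Z(C(u))$. By Proposition~\ref{log}, there is an $x\in K^\times$ with $vx-xv=xu$. This reads $x^{-1}vx=v+u$, as claimed.

With $v=a$ and $u=b-a$, the claim shows that $a$ is conjugate to $b$. With $v=b$ and $u=-a-b$, it shows that $b$ is conjugate to $-a$. So $x^{-1}ax=-a$ for some $x$. Then $a$ commutes with $x^2$, hence with $x$ by Lemma~\ref{centraliser}. This forces $a=0$, a contradiction.
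\end{proof}

\begin{cor}\label{algebraic}
For every finite $A\subset D$, the division ring $\Gamma=\dcl(A)$ is algebraic over its centre.
\end{cor}

\begin{proof}
Let $a\in\Gamma$. The map $x\mapsto ax-xa$ is right $C(a)$-linear, has kernel $C(a)$, and omits $1$ by Proposition~\ref{weyl}. By Lemma~\ref{findim}, the ring $\Gamma$ has a finite right basis $f_1,\dots,f_n$ over $C(a)\cap\Gamma$.

The rest is a classical argument. The $n+1$ vectors $(f_1a^j,\dots,f_na^j)$ with $0\leq j\leq n$ are left linearly dependent over $\Gamma$. Since $a$ commutes with $C(a)$, this gives an identity
$$\sum_{j=0}^k\gamma_jxa^j=0\qquad\text{for all }x\in\Gamma,$$
with $\gamma_j\in\Gamma$ and $\gamma_k=1$. Choose one with $k$ minimal. For $z\in\Gamma$, we also have $\sum_{j<k}(\gamma_jz-z\gamma_j)xa^j=0$ for all $x\in\Gamma$. By minimality, every $\gamma_j$ is in $Z(\Gamma)$. Now take $x=1$.
\end{proof}

We need two facts from algebra.

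\begin{fact}[Jacobson {\cite[Theorem 13.11]{Lam}}]\label{jacobson}
An algebraic division algebra over a finite field is commutative.
\end{fact}

\begin{fact}[Merkurjev, Suslin \cite{MS}]\label{ms}
Let $F$ be a field containing a primitive $n$th root of unity. The $n$-torsion of the Brauer group of $F$ is generated by the classes of the symbol algebras $(x,y)_n$ with $x,y\in F^\times$.
\end{fact}

\begin{thm}\label{commutative}
A weakly small division ring is commutative.
\end{thm}

\begin{proof}
Suppose that two elements $a,b$ of $D$ do not commute. Replacing $D$ by the definable sub-division ring $C(C(a,b))$, we may assume that every element commuting with $a$ and $b$ is central. For every $x\in D$, the centre of $\dcl(a,b,x)$ is then included in $Z=Z(D)$. By Corollary~\ref{algebraic}, the ring $D$ is algebraic over $Z$.

As $D\neq Z$, the field $Z$ is not algebraically closed. It is infinite by Fact~\ref{jacobson}, and it is weakly small. So it has characteristic zero by Theorem~\ref{positive}. By Lemma~\ref{reduction}, it has a finite extension $L$ whose multiplicative group is not divisible. If $[D:Z]$ were infinite, we could transport the field structure of $L$ to a finite dimensional $Z$-subspace of $D$. This would make $L$ weakly small, against Fact~\ref{roots}(i).

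So $[D:Z]=n^2$ for some $n>1$, and the Brauer class of $D$ is killed by $n$. By Fact~\ref{roots}(i), the field $Z$ contains a primitive $n$th root of unity and each of its elements is an $n$th power. Thus every symbol algebra $(x,y)_n$ over $Z$ splits. By Fact~\ref{ms}, so does $D$, a contradiction.
\end{proof}

\begin{cor}\label{classification}
An infinite division ring is an algebraically closed field if it is small, or if it is weakly small of positive characteristic.
\end{cor}

\begin{proof}
Combine Theorem~\ref{commutative} with Wagner's theorem on small fields \cite{W1} in the first case, and with Theorem~\ref{positive} in the second.
\end{proof}

The following removes the assumption on the characteristic from \cite[Corollary 3.11]{Mil2}.

\begin{cor}
The complete theory of an infinite pure division ring has $\aleph_0$ countable models if the ring is an algebraically closed field, and $2^{\aleph_0}$ otherwise. In particular, it satisfies Vaught's conjecture.
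\end{cor}

\begin{proof}
A countable complete theory that is not small has $2^{\aleph_0}$ countable models. Apply Corollary~\ref{classification}.
\end{proof}

\section{Difference fields}\label{difference}

The beginning of the next proof, which is enough in positive characteristic, follows \cite[Section 4]{Mil2}.

\begin{thm}
Let $K$ be a field that is small, or weakly small of positive characteristic. A definable automorphism $\sigma$ of $K$ with infinite fixed field is the identity.
\end{thm}

\begin{proof}
By Corollary~\ref{classification}, every infinite definable subfield of $K$ is algebraically closed. This applies to the fixed field $F$ of $\sigma$. An element fixed by a non-zero power of $\sigma$ is algebraic over $F$, hence lies in $F$.

The map $x\mapsto\sigma(x)-x$ is $F$-linear with kernel $F$. If it omits $1$, every element of $K$ is algebraic over $F$ by Lemma~\ref{findim}, and $K=F$. So let us assume that $\sigma(h)=h+1$ for some $h$, and derive a contradiction. In characteristic $p>0$, we have $\sigma^p(h)=h$, so $h\in F$, which is absurd. From now on, the characteristic is zero.

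Let $N$ be the multiplicative group $\{\sigma(x)/x:x\in K^\times\}$. It does not contain $-1$, since $\sigma(x)=-x$ implies $\sigma^2(x)=x$, hence $x\in F$ and $x=0$. Put
$$\Pi=\Big\{a\in F:\frac{h+c+a}{h+c}\in N\text{ for all }c\in F\Big\},\qquad R=\{\lambda\in F:\lambda\Pi\subset\Pi\}.$$
The set $\Pi$ is a definable additive subgroup of $F$. It contains $1$, because $\sigma(h+c)=h+c+1$. So $R$ is a definable subring of $F$, and $\Z\subset R\subset\Pi$. It is a field, for if $\lambda\neq0$ were not invertible in $R$, then $\lambda^n\in\lambda^nR\setminus\lambda^{n+1}R$ for all $n$, against Lemma~\ref{chain}. Thus $R$ is algebraically closed, and $\Pi$ contains every algebraic number.

Put $y=1/h$. We have just seen that $1+ay\in N$ for every algebraic number $a$. Factoring into linear terms, we get $r(y)\in N$ for every $r\in\Q[X]$ with $r(0)=1$. To each sequence $(\varepsilon_i)_{i\geq0}$ with values in $\{1,-1\}$, attach the formulas
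$$x-\sum_{i<n}\varepsilon_iy^i\in\varepsilon_ny^nN\qquad(n\geq0).$$
Those with $n\leq k$ are satisfied by $x=\sum_{i\leq k}\varepsilon_iy^i$. As $N$ and $-N$ are disjoint, two distinct sequences give contradictory sets of formulas. So there are $2^{\aleph_0}$ complete $1$-types over $h$ and the parameters of $\sigma$, a contradiction.
\end{proof}

\end{document}
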